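\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\aff}{\operatorname{aff}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\crosp}{\Diamond}
\newcommand{\cube}{\Box}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Intrinsic volumes of projections of the cross-polytope]
{The maximal intrinsic volumes of projections of the cross-polytope}
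\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{52A39, 52A40, 52B11, 60E15}
\keywords{cross-polytope, intrinsic volume, normal cone, regular polytope, stochastic domination}

\begin{document}

\begin{abstract}
We prove that coordinate subspaces uniquely maximize every intrinsic volume, in particular the surface area, among $k$-dimensional orthogonal projections of the regular cross-polytope $\crosp^n$. More precisely, every such projection $Q$ satisfies
\[
 1\ge \frac{V_1(Q)}{V_1(\crosp^k)}\ge \frac{V_2(Q)}{V_2(\crosp^k)}\ge\dots\ge \frac{V_k(Q)}{V_k(\crosp^k)}.
\]
We also prove that, at every scale, the dimension of the face carrying the point nearest to a Gaussian vector is stochastically largest for the coordinate projections. Both statements follow from a comparison theorem that is valid for every regular polytope and involves only the distances from the origin to the affine hulls of faces. The proof bounds the Gaussian mean of the support function on each normal cone and then passes from each dimension to the next.
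\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Vaaler \cite{Vaaler}, no $k$-dimensional central section of the cube $\cube^n=[-1,1]^n$ has smaller volume than $\cube^k$. The polar question \cite{Ball} concerns the cross-polytope $\crosp^n=\conv\{\pm e_1,\dots,\pm e_n\}$. It was answered recently by Ivanov \cite{Ivanov}: if $P_E$ is the orthogonal projection onto a $k$-dimensional subspace $E\subset\R^n$, then
\begin{equation}\label{eq:ivanov}
 \vol_k(P_E\crosp^n)\le \vol_k(\crosp^k).
\end{equation}

Volume is the last of the intrinsic volumes $V_1,\dots,V_k$ of a $k$-dimensional convex body. Up to a constant, $V_j$ is the mean volume of the $j$-dimensional shadows of the body. In particular, $V_1$ is proportional to the mean width, and $2V_{k-1}$ is the surface area \cite[Chapters~4 and~5]{Schneider}. Are the coordinate projections the largest in each of these senses? As far as we know, the answer was available only at the two ends of the scale. The case $j=k$ is \eqref{eq:ivanov}, and the case $j=1$ follows from the Gaussian form of Vaaler's inequality; see \cite{BGMN}. For sections of the cube, the surface area problem was considered by Karasev \cite{Karasev} and solved by Zwierzy\'nski \cite{Zwierzynski}, but polarity does not transfer such a bound to projections.

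We answer the question for all $n$, $k$ and $j$.

\begin{thm}\label{thm:intrinsic}
Let $E$ be a $k$-dimensional subspace of $\R^n$, and let $Q=P_E\crosp^n$. Then
\begin{equation}\label{eq:chain}
 1\ge \frac{V_1(Q)}{V_1(\crosp^k)}\ge \frac{V_2(Q)}{V_2(\crosp^k)}\ge\dots\ge \frac{V_k(Q)}{V_k(\crosp^k)}.
\end{equation}
If $E$ is not a coordinate subspace, then $V_j(Q)<V_j(\crosp^k)$ for every $1\le j\le k$.
\end{thm}

For example, the surface area of $Q$ is at most $2^k\sqrt k/(k-1)!$. Since $\crosp^n\cap E\subset Q$, we also get
\[
 V_j(\crosp^n\cap E)\le V_j(\crosp^k),\qquad 1\le j\le k,
\]
which extends the Meyer--Pajor bound \cite{MeyerPajor} for sections of the cross-polytope to all intrinsic volumes.

The bounds $V_j(Q)\le V_j(\crosp^k)$ are limiting cases of a stochastic domination. Let $K$ be a $k$-dimensional polytope in a $k$-dimensional Euclidean space, and let $g$ be a standard Gaussian vector in this space. The point of $K$ nearest to $g$ lies in the relative interior of exactly one face, possibly $K$ itself. Denote the dimension of this face by $D(K)$.

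\begin{thm}\label{thm:stochastic}
Let $E$ and $Q$ be as in Theorem~\ref{thm:intrinsic}. For every $\lambda>0$ and every $1\le j\le k$,
\begin{equation}\label{eq:stochastic}
 \Prob\big(D(\lambda Q)\ge j\big)\le \Prob\big(D(\lambda\crosp^k)\ge j\big).
\end{equation}
The inequality is strict unless $E$ is a coordinate subspace.
\end{thm}

As $\lambda\to0$, the left-hand side is asymptotic to $(2\pi)^{-j/2}\lambda^jV_j(Q)$. For $j=k$, it is the Gaussian measure of $\lambda Q$.

Only one property of $Q$ will be used. Let $F$ be an $i$-dimensional face of $Q$, where $i<k$, and choose $i+1$ of its vertices. They have the form $\pm P_Ee_l$. Their indices $l$ are distinct, because a proper face contains no pair of opposite points. Their barycenter is therefore the projection of a vector of length $1/\sqrt{i+1}$, and so
\[
 \dist(0,\aff F)\le \frac1{\sqrt{i+1}}.
\]
The right-hand side is the distance from the origin to the $i$-dimensional faces of $\crosp^k$. Moreover, if $Q$ is an orthogonal copy of $\crosp^k$, then $k$ of the vectors $P_Ee_l$ have unit length, and $E$ is a coordinate subspace. Hence, both theorems are special cases of the next one.

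\begin{thm}\label{thm:general}
Let $R\subset\R^k$ be a regular convex polytope centered at the origin, and let $r_i$ be the distance from the origin to its $i$-dimensional faces. Let $Q\subset\R^k$ be a convex polytope with the origin in its interior such that
\begin{equation}\label{eq:hypothesis}
 \dist(0,\aff F)\le r_i
 \quad\text{for every $i$-dimensional face $F$ of $Q$},\quad 0\le i\le k-1.
\end{equation}
Then
\[
 1\ge \frac{V_1(Q)}{V_1(R)}\ge\dots\ge \frac{V_k(Q)}{V_k(R)}
 \qquad\text{and}\qquad
 \Prob\big(D(\lambda Q)\ge j\big)\le \Prob\big(D(\lambda R)\ge j\big)
\]
for all $\lambda>0$ and $1\le j\le k$. Unless $Q$ is an orthogonal copy of $R$, we have $V_j(Q)<V_j(R)$ for all $1\le j\le k$, and all the inequalities between the probabilities are strict.
\end{thm}

No symmetry of $Q$ is assumed, and the number of its faces is arbitrary.

Ivanov proves \eqref{eq:ivanov} by comparing each radial simplex with the Gaussian measure of its cone. We keep the idea of a local Gaussian comparison, but apply it to the normal cones of the faces of all dimensions. We show that the Gaussian mean of the support function on such a cone is at most its value for $R$. This mean controls the ratio $V_{i+1}/V_i$. It also controls the rate at which probability passes from $i$-dimensional to $(i+1)$-dimensional faces as $\lambda$ grows. In particular, we obtain a different proof of \eqref{eq:ivanov}.

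Condition \eqref{eq:hypothesis} is polar to the condition in Rogers's packing bound \cite{Rogers}. The dissection by nearest points and the inequality \eqref{eq:gram} below are due to Rogers. Karasev \cite{Karasev} applied them to Vaaler's theorem, and ordered Gaussian integrals over orthoschemes appear in \cite{Zwierzynski}. The monotone coupling in Lemma~\ref{lem:orthant} is in the spirit of Efron's theorem \cite{Efron} on log-concave variables conditioned on their sum.

We do not treat the opposite extremal problem. Ky \cite{Ky} has determined the maximal sections of the cube and observed that, together with the symmetric Mahler inequality, this determines the minimal volume of a projection of $\crosp^n$. Our method gives no sharp lower bounds for the other intrinsic volumes.

\section{A bound on the support function via ordered Gaussian variables}

Put $a_l=r_l^{-2}$, so that $0<a_0<a_1<\dots<a_{k-1}$. Fix $0\le i\le k-1$. For a vector $\beta=(\beta_i,\dots,\beta_{k-1})\in\R_+^{k-i}$, write
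\[
 |\beta|_1=\sum_{l=i}^{k-1}\beta_l
 \qquad\text{and}\qquad
 q_i(\beta)=\sum_{l,m=i}^{k-1}a_{\min(l,m)}\beta_l\beta_m.
\]
For a quadratic form $q$ with positive coefficients and for $\lambda\ge0$, define
\[
 \mu(q,\lambda)=
 \frac{\int_{\R_+^{k-i}}|\beta|_1\,e^{-q(\beta)/2-\lambda|\beta|_1}\di\beta}
      {\int_{\R_+^{k-i}}e^{-q(\beta)/2-\lambda|\beta|_1}\di\beta},
 \qquad\text{and put}\qquad
 \mu_i(\lambda)=\mu(q_i,\lambda).
\]

The analytic part of the argument is contained in the first lemma.

\begin{lem}\label{lem:orthant}
Let $q(\beta)=\sum_{l,m=i}^{k-1}\Gamma_{lm}\beta_l\beta_m$, where $\Gamma$ is symmetric and $\Gamma_{lm}\ge a_{\min(l,m)}$ for all $l,m$. Then, for every $\lambda\ge0$,
\[
 \mu(q,\lambda)\le\mu_i(\lambda),
\]
and the inequality is strict unless $q=q_i$.
\end{lem}

\begin{proof}
Let $\beta$ be a random vector in $\R_+^{k-i}$ with density proportional to $e^{-q_i(\beta)/2-\lambda|\beta|_1}$. We first realize it in such a way that each coordinate is a non-decreasing function of the sum $|\beta|_1$.

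Set $t_l=\beta_l+\dots+\beta_{k-1}$. This change of variables has Jacobian one and maps the orthant onto $\{t_i\ge\dots\ge t_{k-1}\ge0\}$. We have $t_i=|\beta|_1$ and
\[
 q_i(\beta)=a_it_i^2+\sum_{l=i+1}^{k-1}(a_l-a_{l-1})t_l^2.
\]
Define functions on $(0,\infty)$ by $H_k=1$ and
\[
 H_l(t)=\int_0^t e^{-(a_l-a_{l-1})s^2/2}H_{l+1}(s)\di s,
 \qquad l=k-1,\dots,i+1.
\]
The primitive of a positive log-concave function on $(0,\infty)$ that vanishes at $0$ is log-concave, for instance by Pr\'ekopa's theorem \cite{Prekopa}. Hence, for $i<l<k$, the function $(\log H_l)'$ is positive and non-increasing.

Integrating out $t_{k-1},\dots,t_{l+1}$, we see that the conditional distribution function of $t_l$, given $t_i,\dots,t_{l-1}$, is $H_l(s)/H_l(t_{l-1})$ for $0<s\le t_{l-1}$. We may therefore take variables $U_{i+1},\dots,U_{k-1}$ that are uniform on $(0,1)$ and independent of each other and of $t_i$, and define $t_{i+1},\dots,t_{k-1}$ successively by
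\[
 H_l(t_l)=U_l\,H_l(t_{l-1}).
\]
Since $t_l<t_{l-1}$, logarithmic differentiation with $U_l$ fixed gives
\[
 \frac{\partial t_l}{\partial t_{l-1}}
 =\frac{(\log H_l)'(t_{l-1})}{(\log H_l)'(t_l)}\in(0,1].
\]
Thus, both $t_l$ and $\beta_{l-1}=t_{l-1}-t_l$ are non-decreasing functions of $t_{l-1}$. As $\beta_{k-1}=t_{k-1}$, it follows that, for fixed $U_{i+1},\dots,U_{k-1}$, every coordinate of $\beta$ is a non-decreasing function of $t_i$.

The form $q-q_i$ has non-negative coefficients, so $\psi(\beta)=e^{-(q(\beta)-q_i(\beta))/2}$ is non-increasing in each coordinate on the orthant. Consequently, the function
\[
 \Psi(t)=\E\big[\psi(\beta)\mid t_i=t\big]
\]
is non-increasing. By Chebyshev's association inequality,
\[
 \mu(q,\lambda)=\frac{\E\,[t_i\Psi(t_i)]}{\E\,\Psi(t_i)}\le \E\,t_i=\mu_i(\lambda).
\]

If $q\ne q_i$, then $\psi<1$ in the interior of the orthant, and so $\Psi<1$. On the other hand, $\Psi(t)\to1$ as $t\to0$. Hence, $\Psi$ is not constant. Since $t_i$ has a positive density on $(0,\infty)$, the inequality is strict.
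\end{proof}

Now let $Q$ be as in Theorem~\ref{thm:general}, let $h_Q$ be its support function, and let $\cF_i$ be the set of its $i$-dimensional faces, with $\cF_k=\{Q\}$. For a face $F$, denote by $L_F$ the linear subspace parallel to $\aff F$, and by $y_F$ the point of $\aff F$ nearest to the origin. The normal cone
\[
 N_F=\{z\in\R^k:\ \ip zy=h_Q(z)\text{ for all }y\in F\}
\]
is a full-dimensional cone in $L_F^\perp$. For a proper face $F$ and $\lambda\ge0$, put
\[
 M_F(\lambda)=
 \frac{\int_{N_F}h_Q(z)\,e^{-|z|^2/2-\lambda h_Q(z)}\di z}
      {\int_{N_F}e^{-|z|^2/2-\lambda h_Q(z)}\di z},
\]
where $\di z$ is the Lebesgue measure on $L_F^\perp$.

\begin{lem}\label{lem:cone}
Let $\lambda\ge0$. For every $0\le i\le k-1$ and every $F\in\cF_i$,
\begin{equation}\label{eq:cone}
 M_F(\lambda)\le\mu_i(\lambda).
\end{equation}
If $Q=R$, then equality holds for all these faces. Conversely, if equality holds for all vertices $F$, then $Q$ is an orthogonal copy of $R$.
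\end{lem}

\begin{proof}
For $F\in\cF_i$, consider the conjugate face
\[
 F^*=\{x\in Q^\circ:\ \ip xy=1\text{ for all }y\in F\}
\]
of the polar polytope $Q^\circ$. It has dimension $k-1-i$, and its facets are the faces $G^*$ with $F\subset G\in\cF_{i+1}$. The cone over $F^*$ is $N_F$, and $h_Q=1$ on $F^*$. Every $x\in F^*$ satisfies $\ip x{y_F}=1$, so \eqref{eq:hypothesis} gives
\begin{equation}\label{eq:far}
 |x|^2\ge a_i\qquad\text{for all }x\in F^*.
\end{equation}
Let $p_F$ be the point of $F^*$ nearest to the origin. If a proper face $G$ contains $F$, then $p_G\in G^*\subset F^*$. By the choice of $p_F$ and the convexity of $F^*$,
\begin{equation}\label{eq:gram}
 \ip{p_F}{p_G}\ge|p_F|^2\ge a_i.
\end{equation}

Call a chain of faces $F=F_i\subset F_{i+1}\subset\dots\subset F_{k-1}$, with $F_l\in\cF_l$, \emph{admissible} if $p_{F_l}\notin F_{l+1}^*$ for $i\le l<k-1$. A polytope of positive dimension is dissected by the pyramids that join any one of its points to the facets not containing that point. Applying this repeatedly, we dissect $F^*$ into the non-degenerate simplices
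\[
 \conv\{p_{F_i},\dots,p_{F_{k-1}}\},
\]
one for each admissible chain. The cones over these simplices dissect $N_F$.

On one such cone, write $z=\sum_l\beta_lp_{F_l}$ with $\beta\in\R_+^{k-i}$. Then
\[
 h_Q(z)=|\beta|_1
 \qquad\text{and}\qquad
 |z|^2=q(\beta),\quad\text{where }\ \Gamma_{lm}=\ip{p_{F_l}}{p_{F_m}}.
\]
The Jacobian of this substitution is constant. Hence, $M_F(\lambda)$ is an average, with positive weights, of the numbers $\mu(q,\lambda)$ over the admissible chains. By \eqref{eq:gram}, Lemma~\ref{lem:orthant} applies to each of them, and \eqref{eq:cone} follows.

If $Q=R$, then $y_F$ is the center of $F$, and $p_F=y_F/|y_F|^2$ is the center of $F^*$. For $F\in\cF_i$ and $G\supset F$, we get $\ip{p_F}{p_G}=|y_F|^{-2}=a_i$. Thus, $q=q_i$ for every chain, and equality holds in \eqref{eq:cone}.

Finally, suppose that equality holds for all vertices. By Lemma~\ref{lem:orthant}, every admissible chain $F_0\subset\dots\subset F_{k-1}$ satisfies
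\begin{equation}\label{eq:gram-equality}
 \ip{p_{F_l}}{p_{F_m}}=a_{\min(l,m)}\qquad\text{for all }l,m.
\end{equation}
For $l<k-1$, we have $|p_{F_l}|^2=a_l<a_{l+1}$, so \eqref{eq:far} shows that $p_{F_l}$ lies on no facet of $F_l^*$. It follows by induction on $l$ that every chain $F_0\subset\dots\subset F_l$ begins an admissible chain. Therefore, all complete flags of $Q$ are admissible, and $Q^\circ$ is dissected into the simplices $\conv\{0,p_{F_0},\dots,p_{F_{k-1}}\}$, each satisfying \eqref{eq:gram-equality}. The same is true for $R^\circ$.

For each flag and each $l$, there is exactly one other flag that differs from it only in the $l$-th face. The two corresponding simplices share a facet through the origin, have disjoint interiors and have the same Gram matrix. So they are mirror images in that facet. Any two flags of a polytope are connected by such moves. Hence, the orthogonal map that sends one simplex of $Q^\circ$ to one simplex of $R^\circ$, preserving the order of the vertices, sends the whole dissection of $Q^\circ$ onto that of $R^\circ$. It maps $Q$ onto $R$.
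\end{proof}

\section{Proof of Theorem~\ref{thm:general}}

\begin{proof}
Let $\gamma_L$ be the standard Gaussian measure on a subspace $L$, understood as the unit mass if $L=\{0\}$. Let $\varphi$ be the standard Gaussian density on $\R$. For a face $F$ of $Q$, put
\[
 \alpha_F(\lambda)=\gamma_{L_F}\big(\lambda(F-y_F)\big)
 \qquad\text{and}\qquad
 \omega_F(\lambda)=\gamma_{L_F^\perp}\big(\lambda y_F+N_F\big).
\]
Note that $\alpha_F=1$ for a vertex $F$, and $\omega_Q=1$. Up to a null set, the point of $\lambda Q$ nearest to $g$ lies in the relative interior of $\lambda F$ exactly when $g\in\lambda F+N_F$. This set is the orthogonal product of the two sets above. Together with the standard expression for the intrinsic volumes of a polytope \cite[Section~4.2]{Schneider}, this gives
\begin{equation}\label{eq:face-sums}
 \Prob\big(D(\lambda Q)=i\big)=\sum_{F\in\cF_i}\alpha_F(\lambda)\,\omega_F(\lambda)
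 \qquad\text{and}\qquad
 V_i(Q)=\sum_{F\in\cF_i}\vol_i(F)\,\omega_F(0).
\end{equation}
In particular, $V_0(Q)=1$.

We first relate the faces of two consecutive dimensions. Let $F\in\cF_i$ be a facet of $G\in\cF_{i+1}$, where $0\le i\le k-1$. Let $n_{F,G}\in L_G$ be the outer unit normal of $G$ at $F$, and set $d_{F,G}=\ip{y_F}{n_{F,G}}$. This number may have either sign, and
\[
 y_F=y_G+d_{F,G}\,n_{F,G}.
\]
The facets of $N_F$ are the cones $N_G$ with $F\subset G\in\cF_{i+1}$, and $n_{F,G}$ is the inner unit normal of $N_F$ at $N_G$.

By the divergence theorem, the derivative of the Gaussian measure of a dilated or translated polyhedron is a sum over its facets. Each term is the outer normal velocity of the facet times the integral of the density over it. The facets of $\lambda(G-y_G)$ are the sets $\lambda d_{F,G}n_{F,G}+\lambda(F-y_F)$, and they move outwards with velocities $d_{F,G}$. The facets of $\lambda y_F+N_F$ are the sets $\lambda d_{F,G}n_{F,G}+(\lambda y_G+N_G)$, and they move inwards with the same velocities. Hence,
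\begin{equation}\label{eq:derivatives}
 \alpha_G'=\sum_{F\in\cF_i,\ F\subset G}d_{F,G}\,\varphi(\lambda d_{F,G})\,\alpha_F,
 \qquad
 -\omega_F'=\sum_{G\in\cF_{i+1},\ G\supset F}d_{F,G}\,\varphi(\lambda d_{F,G})\,\omega_G.
\end{equation}
On the other hand, $\ip z{y_F}=h_Q(z)$ on $N_F$, so
\[
 \omega_F(\lambda)=(2\pi)^{-(k-i)/2}\,e^{-\lambda^2|y_F|^2/2}\int_{N_F}e^{-|z|^2/2-\lambda h_Q(z)}\di z.
\]
Differentiating, we obtain $-\omega_F'=\big(\lambda|y_F|^2+M_F(\lambda)\big)\omega_F$. Summing \eqref{eq:derivatives} over the incident pairs $F\subset G$ now yields
\begin{equation}\label{eq:flux}
 J_i:=\sum_{G\in\cF_{i+1}}\alpha_G'\,\omega_G
 =-\sum_{F\in\cF_i}\alpha_F\,\omega_F'
 =\sum_{F\in\cF_i}\big(\lambda|y_F|^2+M_F(\lambda)\big)\,\alpha_F\,\omega_F.
\end{equation}
In the last sum, the signed numbers $d_{F,G}$ no longer appear, and all the weights $\alpha_F\omega_F$ are positive for $\lambda>0$.

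We now prove the inequalities for intrinsic volumes. As $\lambda\to0$,
\[
 \lambda^{-i}\alpha_F(\lambda)\to(2\pi)^{-i/2}\vol_i(F)\qquad\text{for }F\in\cF_i.
\]
Since $\sum_{F\subset G}d_{F,G}\vol_i(F)=(i+1)\vol_{i+1}(G)$, the first identity in \eqref{eq:derivatives} gives
\[
 \lambda^{-i}\alpha_G'(\lambda)\to(2\pi)^{-(i+1)/2}(i+1)\vol_{i+1}(G)\qquad\text{for }G\in\cF_{i+1}.
\]
Divide \eqref{eq:flux} by $\lambda^i$ and let $\lambda\to0$. By \eqref{eq:face-sums} and Lemma~\ref{lem:cone},
\begin{equation}\label{eq:ratio}
 (i+1)V_{i+1}(Q)=\sqrt{2\pi}\sum_{F\in\cF_i}M_F(0)\vol_i(F)\,\omega_F(0)
 \le\sqrt{2\pi}\,\mu_i(0)\,V_i(Q).
\end{equation}
The identity here is the classical expression of a mixed volume through an area measure; see \cite[Section~5.1]{Schneider}. For $Q=R$, the inequality in \eqref{eq:ratio} is an equality. Therefore,
\[
 \frac{V_{i+1}(Q)}{V_{i+1}(R)}\le\frac{V_i(Q)}{V_i(R)},\qquad 0\le i\le k-1,
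\]
and the right-hand side equals one for $i=0$. If $Q$ is not an orthogonal copy of $R$, then $M_F(0)<\mu_0(0)$ for some vertex $F$. In this case, the inequality is strict for $i=0$, and so $V_j(Q)<V_j(R)$ for all $j\ge1$.

It remains to compare the probabilities. Put $T_j(\lambda)=\Prob(D(\lambda Q)\ge j)$. Then $T_0=1$, and $T_j(\lambda)\to0$ as $\lambda\to0$ for $j\ge1$. By \eqref{eq:face-sums} and \eqref{eq:flux}, the derivative of $\Prob(D(\lambda Q)=i)$ is $J_{i-1}-J_i$, where $J_{-1}=J_k=0$. Summing over $i\ge j$, we get $T_j'=J_{j-1}$. Define the positive continuous functions
\[
 \rho_i(\lambda)=\lambda r_i^2+\mu_i(\lambda),\qquad \lambda\ge0.
\]
Condition \eqref{eq:hypothesis}, Lemma~\ref{lem:cone} and \eqref{eq:flux} give
\begin{equation}\label{eq:differential}
 T_j'\le\rho_{j-1}\,(T_{j-1}-T_j),\qquad 1\le j\le k.
\end{equation}
The corresponding functions $T_j^R$ of the polytope $R$ satisfy \eqref{eq:differential} with equality. Hence, the differences $u_j=T_j^R-T_j$ satisfy $u_0=0$ and
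\[
 u_j'+\rho_{j-1}u_j\ge\rho_{j-1}u_{j-1},\qquad u_j(0+)=0,\qquad 1\le j\le k.
\]
Multiplying by $\exp\int_0^\lambda\rho_{j-1}$ and integrating, we conclude by induction on $j$ that $u_j\ge0$.

If $Q$ is not an orthogonal copy of $R$, then Lemma~\ref{lem:cone} shows that \eqref{eq:differential} is strict for $j=1$ and every $\lambda>0$. Thus, $u_1>0$ on $(0,\infty)$, and the same induction gives $u_j>0$ on $(0,\infty)$ for all $1\le j\le k$.
\end{proof}

\begin{rem}
Theorem~\ref{thm:general} also applies to spherical codes. If the vertices of $Q$ are unit vectors with pairwise inner products at most $s$, then the barycenter of any $i+1$ of them has squared norm at most $(1+is)/(i+1)$. This number equals $r_i^2$ for a regular simplicial polytope inscribed in the unit sphere whose adjacent vertices have inner product $s$. For instance, consider the codes on $\mathbb S^3$ with minimal angular distance at least $\pi/5$ whose convex hulls contain the origin in the interior. Among these convex hulls, the $600$-cell uniquely maximizes each of $V_1,\dots,V_4$.
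\end{rem}

\begin{rem}
The regular polytope is needed only to identify the constants and the cases of equality. For arbitrary numbers $r_0>\dots>r_{k-1}>0$, the same argument shows that \eqref{eq:hypothesis} implies \eqref{eq:ratio} and \eqref{eq:differential}. In particular,
\[
 V_j(Q)\le\frac{(2\pi)^{j/2}}{j!}\,\mu_0(0)\cdots\mu_{j-1}(0),\qquad 1\le j\le k.
\]
\end{rem}

\end{document}
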